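\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\kb}{\bar{\mathbf{k}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
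\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Algebraic integration of post-Lie algebras]{Algebraic integration of post-Lie algebras and Rota-Baxter operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over an arbitrary field, which finite-dimensional post-Lie algebras are the Lie algebras of affine post-group schemes. This solves a problem of Liu, Ma and Ta. The answer is expressed through one canonical representation $\kappa$ of the sub-adjacent Lie algebra. In characteristic zero, the image of $\kappa$ must be algebraic, and every product $x\rhd y$ must have trace zero on every composition factor of $\kappa$. In characteristic $p$, the image of $\kappa$ must be closed under $p$-th powers. We then decide when a Rota-Baxter operator on the Lie algebra of an algebraic group integrates to a cover of that group. In characteristic zero an integrality obstruction appears, and it separates Rota-Baxter group schemes from those of finite type.
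\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Post-Lie algebras and post-groups}
A post-Lie algebra, as defined by Vallette \cite{Val}, carries two Lie brackets, the second of which acts on the first by derivations. Such structures describe locally simply transitive affine actions of one Lie group on another \cite{BDV}. Their global counterparts are the post-groups of Bai, Guo, Sheng and Tang \cite{BGST}. These are equivalent to skew braces and produce solutions of the Yang-Baxter equation. Formal integration of post-Lie algebras was studied in \cite{BGST,MQS}. When the first bracket vanishes one obtains a pre-Lie algebra, and the existence of a global simply transitive affine action is the classical question of completeness \cite{GH,He}.

\subsection{Rota-Baxter operators}
Rota-Baxter operators of weight $1$ on Lie algebras are equivalent to solutions of the modified classical Yang-Baxter equation \cite{STS}, and each of them defines a post-Lie algebra \cite{BGN}. Guo, Lang and Sheng \cite{GLS} introduced Rota-Baxter operators on groups and showed that the smooth ones differentiate to Rota-Baxter operators on Lie algebras.

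\subsection{Algebraic integration}
Skew braces in affine schemes go back to \cite{AGV}. Recently Liu, Ma and Ta \cite{LMT} constructed Lie functors for affine post-group schemes and affine Rota-Baxter group schemes over any field, and they left the converse direction open. Among their problems on algebraic integration are the following.
\begin{itemize}
\item Is a given Rota-Baxter Lie algebra the Lie algebra of an affine Rota-Baxter group?
\item When does a post-Lie or Rota-Baxter Lie algebra, whose underlying Lie algebra is algebraic, admit an algebraic integration?
\end{itemize}
It is not enough to combine algebraicity with analytic integrability. In Example \ref{ex:simple} both Lie algebras and the action are algebraic, and a holomorphic integration exists, but there is no integration to an affine scheme.

\subsection{Main results and outline of the paper}
Let $(\n,[\cdot,\cdot],\rhd)$ be a post-Lie algebra with sub-adjacent Lie algebra $\g$. In Section \ref{sec:double} we attach to it the representation
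\[
\kappa:\g\longrightarrow\gl(\n\oplus\n\oplus\g),\qquad
\kappa(x)=(x\rhd\cdot)\ \oplus\ (x\rhd\cdot+[x,\cdot])\ \oplus\ \ad_\g x .
\]
Section \ref{sec:zero} treats characteristic zero. We prove that $\n$ integrates to an affine post-group scheme if and only if $\kappa(\g)$ is algebraic and $\n\rhd\n$ has trace zero on each composition factor of $\kappa$. The scheme can then be chosen connected and of finite type (Theorem \ref{thm:main}). We also describe all connected integrations of finite type (Theorem \ref{thm:G}).

In Section \ref{sec:rb} we consider a Rota-Baxter operator $R$ on the Lie algebra of a connected algebraic group $N$, still in characteristic zero. We find the exact condition for $R$ to integrate to the universal cover of $N$. A finite cover suffices exactly when, in addition, $R$ acts on the rational character space of $N$ with a characteristic polynomial in $\Z[t]$ (Theorem \ref{thm:rb}). Both conditions can fail in dimension two, so the first question above has a negative answer in general.

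In Section \ref{sec:p} we show that in characteristic $p$ a post-Lie algebra integrates if and only if $\kappa(\g)$ is closed under $p$-th powers, and we treat Rota-Baxter operators as well (Theorem \ref{thm:p}).

The scope of these results is as follows. All Lie algebras are finite-dimensional. The criteria for post-Lie algebras involve only the structure constants. The criteria for Rota-Baxter operators refer to a choice of group, or of $p$-map, which is essentially unique when the center is zero but not in general. In characteristic $p$, as in \cite{LMT}, group schemes need not be smooth.

Two ideas in the proofs are borrowed. Detecting transitivity by a semi-invariant determinant is standard for affine actions \cite{GH,He}. Popov \cite{Po} used Rosenlicht's theorem on units to compare two group laws on one variety. Our main step is to show that the condition on characters which this theorem imposes is also sufficient.

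\subsection{Notation and conventions}
The ground field is $\bk$, with algebraic closure $\kb$. An algebraic group is an affine group scheme of finite type. A homomorphism or representation of Lie algebras \emph{integrates} if it is the differential of one of groups.

For the rest of this subsection let $\operatorname{char}\bk=0$. A subalgebra of $\Lie H$ is \emph{algebraic} if it is the Lie algebra of a closed subgroup. For a connected algebraic group $G$ put
\[
G^\flat=[G,G]\,R_u(G),\qquad \g^\flat=\Lie G^\flat,\qquad T_G=G/G^\flat .
\]
Then $T_G$ is a torus. The group $X(G)$ of characters of $G_{\kb}$ equals $X(T_G)$, and we identify characters with their differentials. We use the following standard facts.
\begin{enumerate}
\item[(F1)] The subgroup generated by connected closed subgroups has as Lie algebra the subalgebra generated by their Lie algebras \cite[\S7]{Bo}.
\item[(F2)] A connected algebraic group is a semidirect product $M\ltimes U$ over $\bk$, with $M$ reductive and $U$ the unipotent radical. The Lie functor is an equivalence between unipotent groups and nilpotent Lie algebras \cite{DG,Ho}.
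\item[(F3)] An invertible regular function $f$ on a connected algebraic group with $f(1)=1$ is a character \cite{Ro}.
\item[(F4)] An affine group scheme $N$ is the filtered limit of its algebraic quotients $N_i$. The transition maps are surjective on Lie algebras, so each map $\Lie N\to\Lie N_i$ is surjective. If $\dim\Lie N<\infty$, it is bijective for large $i$.
\item[(F5)] If $G\to\GL(V)$ has unipotent kernel, then $\g^\flat$ is the common kernel of the forms $\tr_W$, where $W$ runs through the composition factors of $V\otimes\kb$.
\end{enumerate}
To see (F5), note that $G/R_u(G)$ acts faithfully on $\bigoplus W$ over $\kb$, and that its connected center acts on each $W$ by scalars. Hence the characters $\det_W$ generate a subgroup of finite index in $X(G)$.

\section{The double of a post-Lie algebra}\label{sec:double}

This section expresses post-Lie algebras and post-groups in terms of semidirect products and cocycles. It also isolates the obstruction that comes from characters.

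\begin{defi}[\cite{Val}]
A \textbf{post-Lie algebra} is a Lie algebra $(\n,[\cdot,\cdot])$ with a bilinear product $\rhd$ such that each operator $L^0_x=x\rhd\cdot$ is a derivation and $[L^0_x,L^0_y]=L^0_{[x,y]_\g}$, where
\[
[x,y]_\g=[x,y]+x\rhd y-y\rhd x .
\]
The space $\n$ with the bracket $[\cdot,\cdot]_\g$ is the \textbf{sub-adjacent Lie algebra} $\g$.
\end{defi}

The \textbf{double} is the semidirect product $\fd=\n\rtimes\g$, with bracket
\[
[(u,x),(v,y)]=\big([u,v]+x\rhd v-y\rhd u,\ [x,y]_\g\big).
\]
The projection $\pr:\fd\to\g$ has two homomorphic sections,
\[
\iota_0(x)=(0,x),\qquad \iota_1(x)=(x,x).
\]
That $\iota_1$ is a homomorphism says that the identity map is a relative Rota-Baxter operator. See \cite{BGN,BDV} for this description and \cite{LST} for its homotopy version.

We have $\fd=\iota_0(\g)\oplus\iota_1(\g)$ as a vector space. The element $\iota_1(x)$ acts on the ideal $\n$ by $L^1_x=L^0_x+\ad_\n x$. Since $\fd=\n\oplus\iota_i(\g)$, there are isomorphisms of representations of $\g$
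\begin{equation}\label{eq:ad}
\ad_\fd\circ\iota_i\ \cong\ L^i\oplus\ad_\g\qquad(i=0,1).
\end{equation}
We put $V=\n\oplus\n\oplus\g$ and $\kappa=L^0\oplus L^1\oplus\ad_\g$.

\begin{defi}[\cite{BGST,LMT}]
An \textbf{affine post-group scheme} is an affine group scheme $N$ with a morphism $\rhd:N\times N\to N$ such that, on points, each map $b\mapsto a\rhd b$ is a group automorphism and
\[
(a\circ b)\rhd c=a\rhd(b\rhd c),\qquad\text{where }a\circ b=a\,(a\rhd b).
\]
The group scheme $G=(N,\circ)$ is its \textbf{sub-adjacent group}. We call $N$ an \textbf{algebraic post-group} if it is of finite type.
\end{defi}

The group $G$ acts on $N$ through $\rhd$, hence on $\n=\Lie N$. The differential of this representation is the post-Lie product on $\n$, and $\Lie G=\g$. The formula $b\mapsto a(a\rhd b)a^{-1}$ gives a second action of $G$ on $N$, and the resulting representation on $\n$ has differential $L^1$. Thus $\kappa$ integrates to $G$. The identity components of $N$ and $G$ are the same scheme. They form a post-group with the same Lie algebra, because $a\rhd b=a^{-1}(a\circ b)$.

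Now fix a post-Lie algebra $\n$ and an algebraic group $G$ with Lie algebra $\g$. A \textbf{cocycle of type} $\n$ consists of an algebraic group $N$ with Lie algebra $\n$, an action $(g,b)\mapsto{}^gb$ of $G$ on $N$ by automorphisms that induces $L^0$, and a morphism $\varphi:G\to N$ such that
\begin{equation}\label{eq:cocycle}
\varphi(gh)=\varphi(g)\,{}^g\varphi(h),\qquad d\varphi_1=\id .
\end{equation}

\begin{lem}\label{lem:cocycle}
Let $\varphi:G\to N$ be a cocycle of type $\n$ which is an isomorphism of schemes.
\begin{enumerate}
\item[(a)] The formula $a\rhd b={}^{\varphi^{-1}(a)}b$ makes $N$ a post-group with Lie algebra $\n$, and $\varphi:G\to(N,\circ)$ is a group isomorphism.
\item[(b)] Suppose that $\operatorname{char}\bk=0$ and that $G$ is connected. If $\varphi':G\to N'$ is another cocycle of type $\n$, then $\varphi'\varphi^{-1}:N\to N'$ is a group homomorphism.
\end{enumerate}
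\end{lem}

\begin{proof}
Equation \eqref{eq:cocycle} reads $\varphi(gh)=\varphi(g)\circ\varphi(h)$, and (a) follows.

In (b), the two representations of $G$ on $\n$ have the same differential, so they coincide. Denote them by $g\mapsto L^0_g$, and write $\omega$ for left-invariant Maurer-Cartan forms. Differentiating \eqref{eq:cocycle} at $h=1$ shows that $\varphi^*\omega_N$ and $\varphi'^*\omega_{N'}$ both equal $L^0_g\circ\omega_G$ at $g$. So $f=\varphi'\varphi^{-1}$ satisfies $f^*\omega_{N'}=\omega_N$. For $a\in N(\kb)$, the map $b\mapsto f(ab)$ satisfies the same equation. Hence $b\mapsto f(ab)f(b)^{-1}$ has zero differential and is constant, with value $f(a)$.
\end{proof}

\begin{lem}\label{lem:char}
Let $\bk$ be algebraically closed of characteristic zero, and let $N$ be a connected affine post-group scheme. Then $N$ and $G$ have the same characters, and their differentials vanish on $\n\rhd\n$.
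\end{lem}

\begin{proof}
Let $\chi$ be a character of $G$. The functions $\chi$ and $\chi^{-1}$ come from some algebraic quotient of the group $N$, so $\chi$ is a character of $N$ by (F3). The converse is symmetric. Now
\[
\chi(a)\chi(b)=\chi(a\circ b)=\chi(a)\chi(a\rhd b).
\]
Thus $d\chi$ is invariant under the action of $G$ on $\n$, and $d\chi(x\rhd y)=0$.
\end{proof}

\section{Integration of post-Lie algebras in characteristic zero}\label{sec:zero}

Here $\operatorname{char}\bk=0$. After two lemmas on algebraic groups, we integrate a post-Lie algebra with a prescribed sub-adjacent group. We then remove the choice of that group.

\subsection{Central extensions and covers}

\begin{lem}\label{lem:ext}
Let $H$ be a connected algebraic group, and let $0\to\fc\to\fe\to\h\to0$ be a central extension of $\h=\Lie H$. Assume that the adjoint action of $\h$ on $\fe$ integrates to $H$.
\begin{enumerate}
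\item[(a)] The extension comes from a central extension $E$ of $H$ by a vector group $C$.
\item[(b)] Let $G$ be a connected algebraic group and $\tau:\g\to\Lie T_G$ the projection. Let $j:G\to H$ be a homomorphism, and let $\iota:\g\to\fe$ be a Lie algebra homomorphism lifting $dj$. Then there is a linear map $\theta:\Lie T_G\to\fc$ such that $\iota+\theta\tau$ is the differential of a homomorphism $G\to E$ lifting $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $H$ acts on $\fe$ by automorphisms, trivially on $\fc$, and it induces $\Ad$ on $\h$. Write $H=M\ltimes U$. Choose an $M$-stable complement to $\fc$ in the preimage of $\fm=\Lie M$. It is stable under the action of $\fm$, so it is a subalgebra isomorphic to $\fm$. The preimage $\tilde\fu$ of $\Lie U$ is a nilpotent $M$-stable ideal. Take $E=M\ltimes\exp\tilde\fu$.

(b) Pulling back along $j$, we may assume that $H=G$ and $j=\id$. Write $G=M\ltimes U$. The preimage of $M$ in $E$ has unipotent radical $C$, so (F2) gives a homomorphic section $s:M\to E$. The difference $ds-\iota|_\fm$ is a homomorphism $\fm\to\fc$. It factors through $\fm/[\fm,\fm]=\Lie T_G$, and so defines $\theta$.

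The map $\iota'=\iota+\theta\tau$ is a homomorphism and equals $ds$ on $\fm$. The preimage of $U$ is unipotent, so $\iota'|_{\Lie U}$ integrates to a section $\sigma:U\to E$. The differential of $\sigma$ is $\fm$-equivariant and $M$ is connected, so $\sigma$ is $M$-equivariant. Therefore $mu\mapsto s(m)\sigma(u)$ is a homomorphic section with differential $\iota'$.
\end{proof}

In what follows, varieties are smooth and geometrically connected, and have a base point over $\bk$. Maps preserve base points. A \textbf{cover} is a finite \'etale map of such varieties. We write $\pi(Z)$ for the \'etale fundamental group of $Z_{\kb}$.

Covers of $Z$ correspond to Galois-stable open subgroups of $\pi(Z)$. A map $f:Y\to Z$ lifts to a cover $Z'$ if and only if $f_*\pi(Y)\subset\pi(Z')$. The lift is unique, and hence is defined over $\bk$.

\begin{lem}\label{lem:cover}
\begin{enumerate}
\item[(a)] A map $Y_1\times Y_2\to Z$ lifts to a cover of $Z$ if its restrictions to the two axes do.
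\item[(b)] Let $N$ be a connected algebraic group. Then $\pi(N)$ is abelian, and the pointwise product of two maps to $N$ induces the sum on fundamental groups. Every cover of $N$ has a unique group structure for which it is an isogeny. Lifts of homomorphisms are homomorphisms.
\item[(c)] The $\hat\Z$-module $\pi(N)$ is finitely generated, and $\pi(N)\to\pi(T_N)$ has finite kernel.
\end{enumerate}
\end{lem}

\begin{proof}
In characteristic zero, $\pi(Y_1\times Y_2)=\pi(Y_1)\times\pi(Y_2)$ \cite[Exp.~XIII, 4.6]{SGA}. This gives (a), and the first two claims of (b) follow by the Eckmann-Hilton argument. In particular, inversion induces $-1$. So multiplication and inversion lift to every cover. The group axioms, and the last claim of (b), follow from uniqueness of lifts.

For (c), let $S$ be the connected center of a Levi subgroup. The product map $N^\flat\times S\to N$ is a cover, and $S\to T_N$ is an isogeny. The group $\pi(N^\flat)$ is finite, because $N^\flat$ is an extension of a semisimple group by a unipotent group. The claims follow.
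\end{proof}

\subsection{Integration with a prescribed sub-adjacent group}

\begin{thm}\label{thm:G}
Let $\n$ be a post-Lie algebra and $G$ a connected algebraic group with Lie algebra $\g$. There is an algebraic post-group with Lie algebra $\n$ and sub-adjacent group $G$ if and only if
\begin{enumerate}
\item[(i)] the representations $L^0$ and $L^1$ integrate to $G$, and
\item[(ii)] $\n\rhd\n\subset\g^\flat$.
\end{enumerate}
This post-group structure on $G$ is unique.
\end{thm}

\begin{proof}
Condition (i) was seen to be necessary in Section \ref{sec:double}, and (ii) is necessary by Lemma \ref{lem:char}. Uniqueness follows from Lemma \ref{lem:cocycle}(b), since the two group laws determine $\rhd$.

Assume (i) and (ii). Put $T=T_G$ and $\ft=\Lie T$. Let $t:G\to T$ be the projection and $\tau=dt$.

\smallskip
\emph{Step 1: integrating the double.}
The map $\tau$ vanishes on $[\g,\g]_\g$ and on $\n\rhd\n$, and therefore on $[\n,\n]$. So $\tau'(u,x)=\tau(u)$ defines a homomorphism $\tau':\fd\to\ft$. Consider
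\[
\rho=(\ad_\fd,\ \pr,\ \tau'):\fd\longrightarrow\gl(\fd)\oplus\g\oplus\ft .
\]
Its kernel $\fc$ is central. By (i) and \eqref{eq:ad}, the representation $\ad_\fd\circ\iota_i$ integrates to some $A_i:G\to\GL(\fd)$. The homomorphisms
\[
j_0=(A_0,\id,1),\qquad j_1=(A_1,\id,t)
\]
from $G$ to $\GL(\fd)\times G\times T$ have differentials $\rho\iota_0$ and $\rho\iota_1$. By (F1), their images generate a connected group $H$ with Lie algebra $\rho(\fd)$. The first projection of $H$ integrates the adjoint action on $\fd$.

Lemma \ref{lem:ext} now gives a central extension $D$ of $H$ with Lie algebra $\fd$. It also gives lifts $J_i:G\to D$ of $j_i$ with $dJ_i=\iota_i+\theta_i\tau$, for some linear maps $\theta_i:\ft\to\fc$. Define
\[
\Theta:\fd\to\fc,\qquad \Theta(u,x)=\theta_0\tau(x)+(\theta_1-\theta_0)\tau(u).
\]
This map vanishes on $[\fd,\fd]$ and on $\fc$. Hence $\alpha=\id+\Theta$ is an automorphism of $\fd$. It satisfies $\rho\alpha=\rho$ and $\alpha\iota_i=dJ_i$. After changing the identification of $\Lie D$ with $\fd$ by $\alpha$, we have $dJ_i=\iota_i$.

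Let $P:D\to G$ and $Q:D\to T$ come from the last two projections of $H$. Then
\[
PJ_0=PJ_1=\id,\qquad QJ_0=1,\qquad QJ_1=t .
\]
Put $N_0=\ker P$. It has Lie algebra $\n$, and it is connected because $D\cong N_0\times G$ as a variety. Let $G$ act on $N_0$ by conjugation through $J_0$. Then
\[
\varphi(g)=J_1(g)J_0(g)^{-1}
\]
is a cocycle of type $\n$, and $Q\varphi=t$.

\smallskip
\emph{Step 2: $\varphi$ is a cover.}
We may check this over $\kb$. The map $\varphi$ is the orbit map of $1$ for the action $g*b=J_1(g)\,b\,J_0(g)^{-1}$ of $G$ on $N_0$. In the right trivialization, the infinitesimal action at $b$ is
\[
\g\longrightarrow\n,\qquad x\longmapsto\iota_1(x)-\Ad_b\iota_0(x).
\]
Let $\delta(b)$ be its determinant. This is a regular function on $N_0$ with $\delta(1)=1$, and $\delta(b)\ne0$ exactly when the orbit of $b$ is open.

Thus $\varphi(G)$ is open and $\delta\circ\varphi$ is invertible on $G$. By (F3), $\delta\circ\varphi=\chi\circ t$ for some character $\chi$ of $T$. So $\delta$ and $\chi\circ Q$ agree on the dense set $\varphi(G)$, and hence on all of $N_0$. It follows that $\delta$ has no zeros and every orbit is open. Since $N_0$ is connected, the action is transitive. The stabilizer of $1$ is finite, so $\varphi$ is finite \'etale.

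\smallskip
\emph{Step 3: lifting the structure.}
Let $N$ be the variety $G$, equipped with the group law for which $\varphi:N\to N_0$ is an isogeny (Lemma \ref{lem:cover}(b)). The map
\[
G\times N\to N_0,\qquad (g,b)\mapsto{}^g\varphi(b),
\]
is constant on the first axis and equals $\varphi$ on the second. By Lemma \ref{lem:cover}(a) it lifts to a map $G\times N\to N$.

Uniqueness of lifts shows that this is an action by group automorphisms. It also shows that the identity map $G\to N$ satisfies \eqref{eq:cocycle}. So the identity map is a cocycle of type $\n$, and Lemma \ref{lem:cocycle}(a) gives the required post-group.
\end{proof}

\subsection{The integrability criterion}

\begin{thm}\label{thm:main}
For a post-Lie algebra $\n$ over a field of characteristic zero, the following are equivalent.
\begin{enumerate}
\item[(1)] $\n$ is the Lie algebra of an affine post-group scheme.
\item[(2)] $\n$ is the Lie algebra of a connected algebraic post-group.
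\item[(3)] The subalgebra $\kappa(\g)\subset\gl(V)$ is algebraic, and
\begin{equation}\label{eq:trace}
\tr_W\kappa(x\rhd y)=0
\end{equation}
for all $x,y\in\n$ and every composition factor $W$ of the $\g$-module $V\otimes\kb$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1).

Assume (1), and pass to the identity component. The representation $\kappa$ integrates to $G$. By (F4), the image of $G$ in $\GL(V)$ has Lie algebra $\kappa(\g)$, which is therefore algebraic. This image is connected, so each $W$ is a representation of $G_{\kb}$. Lemma \ref{lem:char}, applied to the character $\det_W$, gives \eqref{eq:trace}.

Assume (3), and let $H\subset\GL(V)$ be the connected group with Lie algebra $\kappa(\g)$. It preserves the three summands of $V$. The kernel of $\kappa$ is central in $\g$, and the third summand integrates the adjoint action on $\g$. By Lemma \ref{lem:ext}(a), there is a connected group $G$ with Lie algebra $\g$ which is an extension of $H$ by a vector group. The first two summands of $V$ give condition (i) of Theorem \ref{thm:G}. Condition (ii) follows from \eqref{eq:trace} and (F5). Hence (2) holds.
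\end{proof}

For pre-Lie algebras the criterion takes a simpler form.

\begin{cor}\label{cor:prelie}
A pre-Lie algebra $\n$ integrates to an affine post-group scheme if and only if $\kappa(\g)$ is algebraic and $\kappa(x\rhd y)$ is nilpotent for all $x,y$. If it does and $\n\ne0$, then $\n\rhd\n\ne\n$.
\end{cor}

\begin{proof}
Nilpotence implies \eqref{eq:trace}, so the conditions are sufficient.

Conversely, let $N$ be a connected algebraic integration. We may assume $\bk=\kb$. The group $N$ is commutative, so $N^\flat$ is a vector group. By Lemma \ref{lem:char}, $N^\flat$ and $G^\flat$ are the same subvariety. The group $G^\flat$ acts on it by $g\circ u=g\,(g\rhd u)$, and this action is affine and simply transitive. A Levi subgroup of $G^\flat$ has a fixed point, so it is trivial. Therefore $G^\flat$ is unipotent, and $\kappa(\g^\flat)$ consists of nilpotent operators. Finally, $\n\rhd\n\subset\g^\flat$. If $\n\rhd\n=\n$, then every $L^0_x$ is nilpotent, and Engel's theorem forces $\n=0$.
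\end{proof}

\begin{ex}\label{ex:simple}
Consider the well-known simple pre-Lie algebra (see \cite{Bu}) with basis $e_-,e_0,e_+$ and nonzero products
\[
e_0\rhd e_\pm=\pm e_\pm,\qquad e_+\rhd e_-=e_-\rhd e_+=e_0 .
\]
The operators $\kappa(e_\pm)$ have square zero, and $\kappa(e_0)$ is diagonal with integer entries. So $\kappa(\g)$ is algebraic by (F1).

A direct computation shows that $y\mapsto y+y\rhd x$ has determinant $1$ for every $x$. Hence, over $\mathbb C$, the associated affine action of the simply connected group of $\g$ has only open orbits. It is therefore transitive on $\mathbb C^3$, and simply transitive because $\mathbb C^3$ is simply connected. This gives a holomorphic post-group.

However, $\n\rhd\n=\n$. By Corollary \ref{cor:prelie}, no affine post-group scheme in characteristic zero has this Lie algebra.
\end{ex}

\section{Integration of Rota-Baxter operators in characteristic zero}\label{sec:rb}

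We now apply Theorem \ref{thm:G} to Rota-Baxter operators. The definitions and Lemma \ref{lem:rb} are valid over any field. From Definition \ref{def:adapted} to the end of the section, $\operatorname{char}\bk=0$.

\subsection{Rota-Baxter operators and their graphs}
A linear map $R:\n\to\n$ is a \textbf{Rota-Baxter operator} of weight $1$ if
\[
[Rx,Ry]=R\big([Rx,y]+[x,Ry]+[x,y]\big).
\]
Then $x\rhd y=[Rx,y]$ is a post-Lie product \cite{BGN}. The map $x\mapsto(x+Rx,Rx)$ identifies $\g$ with a subalgebra $\g_R\subset\n\oplus\n$.

A Rota-Baxter operator on an affine group scheme $N$ is a morphism of schemes $\B:N\to N$ such that
\[
\B(a)\B(b)=\B\big(a\B(a)b\B(a)^{-1}\big),
\]
see \cite{GLS,LMT}. Then $a\rhd b=\B(a)b\B(a)^{-1}$ is a post-group structure, and $a\mapsto(a\B(a),\B(a))$ is a homomorphism $G\to N\times N$. We say that $\B$ integrates $d\B_1$.

\begin{lem}\label{lem:rb}
Let $p_1,p_0:G\to N$ be homomorphisms with differentials $\id+R$ and $R$. If $\varphi(g)=p_1(g)p_0(g)^{-1}$ is an isomorphism of schemes, then $\B=p_0\circ\varphi^{-1}$ is a Rota-Baxter operator integrating $R$.
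\end{lem}

\begin{proof}
For $a=\varphi(g)$ and $b=\varphi(h)$ we have $\varphi(gh)=a\B(a)b\B(a)^{-1}$. Applying $\B$ gives the Rota-Baxter identity. Since $d\varphi_1=\id$, we have $d\B_1=R$.
\end{proof}

\begin{defi}\label{def:adapted}
A connected algebraic group $N$ with Lie algebra $\n$ is \textbf{adapted} to $R$ if
\begin{enumerate}
\item[(i)] $\g_R$ is the Lie algebra of a connected closed subgroup $G_R\subset N\times N$, and
\item[(ii)] the differential of every character of $G_R$, viewed as a linear form on $\g\otimes\kb$, vanishes on $[R\n,\n]$.
\end{enumerate}
\end{defi}

\subsection{The integrality obstruction}
Let $\hat N$ be the limit of all covers of $N$. It is an affine group scheme with Lie algebra $\n$. Put $X(N)_\Q=X(N)\otimes\Q\subset(\n\otimes\kb)^*$, and let $R^*$ be the transpose of $R$.

\begin{thm}\label{thm:rb}
Let $N$ be a connected algebraic group and $R$ a Rota-Baxter operator on $\n=\Lie N$.
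\begin{enumerate}
\item[(a)] $R$ integrates to $\hat N$ if and only if $N$ is adapted to $R$.
\item[(b)] In that case $R^*$ preserves $X(N)_\Q$. The operator $R$ integrates to a finite cover of $N$ if and only if the characteristic polynomial of $R^*$ on $X(N)_\Q$ lies in $\Z[t]$.
\end{enumerate}
Moreover, a Rota-Baxter Lie algebra $(\n,R)$ comes from an affine Rota-Baxter group scheme if and only if some group with Lie algebra $\n$ is adapted to $R$. It comes from one of finite type if and only if some adapted group satisfies the condition in {\rm(b)}.
\end{thm}

\begin{proof}
\emph{Necessity.} Let $N'$ be a connected affine group scheme with a homomorphism to $N$ that induces the identity of $\n$. Suppose that $\B$ integrates $R$ to $N'$. By (F4), the image of $(N',\circ)$ in $N\times N$ is a connected closed subgroup with Lie algebra $\g_R$. Its characters pull back to $(N',\circ)$, so they vanish on $[R\n,\n]$ by Lemma \ref{lem:char}. Thus $N$ is adapted to $R$.

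Suppose also that $N'$ is a finite cover. For $\chi\in X(N')$, the function $\chi\circ\B$ is a character of $N'$ by (F3), and its differential is $R^*\chi$. So $R^*$ preserves the lattice $X(N')\subset X(N)_\Q$, and its characteristic polynomial is integral.

By (F4), the identity component of any affine Rota-Baxter group scheme with Lie algebra $\n$ has an algebraic quotient with Lie algebra $\n$. This component is stable under $\B$. So the last two assertions of the theorem follow from the above, once sufficiency in (a) and (b) is proved.

\smallskip
\emph{Sufficiency in} (a). Let $N$ be adapted, let $p_1,p_0:G_R\to N$ be the two projections, and put $\varphi(g)=p_1(g)p_0(g)^{-1}$. The representations $\Ad\circ p_i$ integrate $L^i$. So Theorem \ref{thm:G} gives a post-group $N_1$ with sub-adjacent group $G_R$.

The map $\varphi$ is a cocycle of type $\n$ for the action by conjugation through $p_0$. By Lemma \ref{lem:cocycle}(b), it is a homomorphism $N_1\to N$. Its differential is the identity, so it is an isogeny. In particular, $\varphi:G_R\to N$ is a cover, and it induces an isomorphism of schemes $\hat\varphi:\hat G_R\to\hat N$.

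The $p_i$ lift to homomorphisms $\hat p_i:\hat G_R\to\hat N$. By uniqueness of lifts, $\hat\varphi(g)=\hat p_1(g)\hat p_0(g)^{-1}$. Lemma \ref{lem:rb} now proves (a).

\smallskip
\emph{Sufficiency in} (b). Since $\varphi$ is an isogeny from $N_1$, and $X(N_1)=X(G_R)$, it identifies $X(N)_\Q$ with $X(G_R)_\Q$. For $\chi\in X(N)$, the character $\chi\circ p_0$ has differential $R^*\chi$. Hence $R^*$ preserves $X(N)_\Q$, and
\begin{equation}\label{eq:R}
p_0^*\chi=\varphi^*(R^*\chi)\qquad\text{in }X(G_R)_\Q .
\end{equation}

Assume that the characteristic polynomial is integral. Then $\Lambda=\sum_{j\ge0}(R^*)^jX(N)$ is a lattice, stable under $R^*$ and under the Galois group. Characters induce maps to $\pi(\mathbb G_m)=\hat\Z(1)$, which gives a pairing
\[
\langle\cdot,\cdot\rangle:X(N)_\Q\times\pi(N)\longrightarrow\hat\Z(1)\otimes\Q .
\]
By Lemma \ref{lem:cover}(c), the elements of $\pi(N)$ that pair trivially with every character form a finite group $F$. This is the torsion subgroup of $\pi(N)$. Let $e=|F|$, so that $e\pi(N)\cap F=0$. For $m\geq1$ put
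\[
\pi_m=\big\{\gamma\in e\pi(N):\ \langle\Lambda,\gamma\rangle\subset m\hat\Z(1)\big\}.
\]
These subgroups are open and Galois-stable. They decrease under divisibility of $m$ and have zero intersection. By compactness, we can fix $m$ such that $\pi_m$ is contained in the open subgroup $\varphi_*(e\pi(G_R))$.

Let $\gamma\in\varphi_*^{-1}(\pi_m)$. Since $\varphi_*$ is injective, $\gamma\in e\pi(G_R)$, and so $p_{0*}\gamma\in e\pi(N)$. For $\chi\in\Lambda$, equation \eqref{eq:R} gives
\[
\langle\chi,p_{0*}\gamma\rangle=\langle R^*\chi,\varphi_*\gamma\rangle\in m\hat\Z(1).
\]
Thus $p_{0*}\gamma\in\pi_m$, and also $p_{1*}\gamma=\varphi_*\gamma+p_{0*}\gamma\in\pi_m$.

Let $N'\to N$ and $G'\to G_R$ be the covers attached to $\pi_m$ and $\varphi_*^{-1}(\pi_m)$. We have shown that $p_0$ and $p_1$ lift to homomorphisms $G'\to N'$. The map $\varphi$ lifts to an isomorphism $G'\to N'$. By Lemma \ref{lem:rb}, $R$ integrates to $N'$.
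\end{proof}

When the center vanishes, no group has to be chosen.

\begin{cor}\label{cor:centerless}
Let $R$ be a Rota-Baxter operator on a Lie algebra $\n$ with zero center. Then $(\n,R)$ integrates to an affine Rota-Baxter group scheme if and only if its post-Lie algebra satisfies condition {\rm(3)} of Theorem \ref{thm:main}. In that case $\ad\n$ is the Lie algebra of a connected group $N\subset\GL(\n)$. An integration of finite type exists if and only if $R^*$ has integral characteristic polynomial on $X(N)_\Q$.
\end{cor}

\begin{proof}
Condition (3) is necessary because a Rota-Baxter group is a post-group.

Assume (3), and identify $\n$ with $\ad\n$. Let $H$ be the connected group with Lie algebra $\kappa(\g)$. Its projection to $\GL(\n)\times\GL(\n)$ is an isogeny onto a group $G_R$ with Lie algebra $\g_R$, after exchanging the two factors. By (F1), the subalgebra $\n=R\n+(\id+R)\n$ of $\gl(\n)$ is algebraic. By \eqref{eq:trace} and (F5), its connected group $N$ is adapted to $R$. Every connected algebraic group with Lie algebra $\n$ is a finite cover of $N$, through its adjoint representation. Now apply Theorem \ref{thm:rb}.
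\end{proof}

\begin{ex}
Let $N=(\mathbb G_m\ltimes\mathbb G_a)^r$. Its Lie algebra $\n=\ft\oplus\fu$ has brackets $[t_i,u_j]=\delta_{ij}u_j$ and zero center. For any $r\times r$ matrix $M$ over $\bk$, let $R$ act by $M$ on $\ft$ and by zero on $\fu$. Both sides of the Rota-Baxter identity vanish.

The algebra $\g_R$ is the semidirect product of $\fu\oplus0$ and the graph $\{(t+Mt,Mt):t\in\ft\}$. It is algebraic exactly when $M$ has rational entries. In that case $N$ is adapted to $R$, because $[R\n,\n]\subset\fu$. We obtain three cases.
\begin{itemize}
\item If $M$ is not rational, neither $R$ nor its post-Lie algebra integrates to an affine scheme.
\item If $M$ is rational and $\det(t-M)\notin\Z[t]$, then the post-Lie algebra integrates to an algebraic post-group. The operator $R$ integrates to an affine group scheme, but to none of finite type.
\item If $M$ is rational and $\det(t-M)\in\Z[t]$, then $R$ integrates to an algebraic group.
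\end{itemize}
For $r=1$ and $\bk=\mathbb C$, the three cases occur at $M=\sqrt2$, $M=\frac12$ and $M=1$.
\end{ex}

\section{Integration in positive characteristic}\label{sec:p}

Finally let $\operatorname{char}\bk=p>0$. Infinitesimal group schemes are now available, and the obstruction coming from characters disappears. Restricted versions of post-Lie algebras and of Rota-Baxter operators are studied in \cite{LO} and the references there. Our criterion for post-Lie algebras does not assume that a $p$-map is given.

We use two classical results. The first is Jacobson's theorem \cite[Ch.~V, \S7]{Ja}: if $(e_j)$ is a basis of a Lie algebra and $(\ad e_j)^p=\ad f_j$, then there is a unique $p$-map with $e_j^{[p]}=f_j$. A Lie algebra homomorphism which commutes with $p$-maps on a basis is restricted.

The second is that the Lie functor is an equivalence from finite group schemes of height at most one to finite-dimensional restricted Lie algebras \cite[II, \S7]{DG}. A Lie algebra of dimension $n$ corresponds to a group scheme of order $p^n$.

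\begin{thm}\label{thm:p}
Let $\bk$ have characteristic $p>0$.
\begin{enumerate}
\item[(a)] A post-Lie algebra $\n$ is the Lie algebra of an affine post-group scheme if and only if $\kappa(\g)$ is closed under $p$-th powers in $\gl(V)$.
\item[(b)] A Rota-Baxter Lie algebra $(\n,R)$ is the Lie algebra of an affine Rota-Baxter group scheme if and only if $\n$ has a $p$-map for which $\g_R$ is a restricted subalgebra of $\n\oplus\n$.
\end{enumerate}
In both cases the scheme can be chosen finite, of order $p^{\dim\n}$.
\end{thm}

\begin{proof}
The Lie algebra of an affine group scheme is restricted, and differentials of homomorphisms are restricted. Applying this to $G\to\GL(V)$ and to $G\to N\times N$ proves necessity in (a) and (b).

Assume the condition in (a). Choose a basis $(e_j)$ of $\g$ and elements $f_j$ with $\kappa(f_j)=\kappa(e_j)^p$. Since $\ad_\g$ is a summand of $\kappa$, there is a $p$-map on $\g$ with $e_j^{[p]}=f_j$. The elements $\iota_i(e_j)$ form a basis of $\fd$, and \eqref{eq:ad} gives
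\[
(\ad_\fd\iota_i(e_j))^p=\ad_\fd\iota_i(f_j).
\]
So $\fd$ has a $p$-map with $\iota_i(e_j)^{[p]}=\iota_i(f_j)$. The maps $\iota_0$, $\iota_1$ and $\pr$ are restricted, as one checks on these bases. They integrate to homomorphisms $J_0,J_1:G\to D$ and $P:D\to G$ of group schemes of height at most one.

Put $N=\ker P$, and let $G$ act on $N$ by conjugation through $J_0$. Then $\varphi(g)=J_1(g)J_0(g)^{-1}$ is a cocycle of type $\n$. It is a morphism of finite local schemes which is bijective on tangent spaces, so it is a closed immersion. Both schemes have order $p^{\dim\n}$, so it is an isomorphism. Lemma \ref{lem:cocycle}(a) proves (a).

Assume the condition in (b). Let $N$ and $G_R\subset N\times N$ be the group schemes of height at most one attached to $\n$ and $\g_R$. By the same argument, $(a,b)\mapsto ab^{-1}$ is an isomorphism of schemes $G_R\to N$. Lemma \ref{lem:rb} proves (b).
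\end{proof}

\begin{ex}
In characteristic $p$, the pre-Lie algebra of Example \ref{ex:simple} satisfies $\kappa(e_0)^p=\kappa(e_0)$ and $\kappa(e_\pm)^p=0$. By Jacobson's formula for the $p$-th power of a sum, $\kappa(\g)$ is closed under $p$-th powers. Thus this algebra integrates to an affine post-group scheme in every positive characteristic, although it does not in characteristic zero.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AGV} I. Angiono, C. Galindo and L. Vendramin, Hopf braces and Yang-Baxter operators, \emph{Proc. Amer. Math. Soc.} 145 (2017).

\bibitem{BGN} C. Bai, L. Guo and X. Ni, Nonabelian generalized Lax pairs, the classical Yang-Baxter equation and PostLie algebras, \emph{Comm. Math. Phys.} 297 (2010).

\bibitem{BGST} C. Bai, L. Guo, Y. Sheng and R. Tang, Post-groups, (Lie-)Butcher groups and the Yang-Baxter equation, \emph{Math. Ann.} 388 (2024).

\bibitem{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

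\bibitem{Bu} D. Burde, Simple left-symmetric algebras with solvable Lie algebra, \emph{Manuscripta Math.} 95 (1998).

\bibitem{BDV} D. Burde, K. Dekimpe and K. Vercammen, Affine actions on Lie groups and post-Lie algebra structures, \emph{Linear Algebra Appl.} 437 (2012).

\bibitem{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson, 1970.

\bibitem{GH} W. Goldman and M. Hirsch, Affine manifolds and orbits of algebraic groups, \emph{Trans. Amer. Math. Soc.} 295 (1986).

\bibitem{SGA} A. Grothendieck et al., \emph{Rev\^etements \'etales et groupe fondamental} (SGA 1), Lecture Notes in Math. 224, Springer, 1971.

\bibitem{GLS} L. Guo, H. Lang and Y. Sheng, Integration and geometrization of Rota-Baxter Lie algebras, \emph{Adv. Math.} 387 (2021).

\bibitem{He} J. Helmstetter, Radical d'une alg\`ebre sym\'etrique \`a gauche, \emph{Ann. Inst. Fourier} 29 (1979).

\bibitem{Ho} G. Hochschild, \emph{Basic Theory of Algebraic Groups and Lie Algebras}, Springer, 1981.

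\bibitem{Ja} N. Jacobson, \emph{Lie Algebras}, Interscience, 1962.

\bibitem{LST} A. Lazarev, Y. Sheng and R. Tang, Homotopy theory of post-Lie algebras, arXiv preprint, 2025.

\bibitem{LO} Y. Li and K. Ou, On restricted Rota-Baxter Lie algebras of arbitrary weight, arXiv:2606.19244.

\bibitem{LMT} J. Liu, J. Ma and L. Ta, Affine post-group schemes and post-Lie algebras, arXiv:2611.38019.

\bibitem{MQS} I. Mencattini, A. Quesney and P. Silva, Post-symmetric braces and integration of post-Lie algebras, \emph{J. Algebra} 556 (2020).

\bibitem{Po} V. L. Popov, Group varieties and group structures, \emph{Izv. Math.} 86 (2022).

\bibitem{Ro} M. Rosenlicht, Toroidal algebraic groups, \emph{Proc. Amer. Math. Soc.} 12 (1961).

\bibitem{STS} M. A. Semenov-Tian-Shansky, What is a classical $r$-matrix?, \emph{Funct. Anal. Appl.} 17 (1983).

\bibitem{Val} B. Vallette, Homology of generalized partition posets, \emph{J. Pure Appl. Algebra} 208 (2007).

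\end{thebibliography}

\end{document}
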